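\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\ep{\varepsilon}
\newcommand{\ta}{\text{\normalfont two-arms}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\begin{document}

\title{An elementary upper bound on the two-arms exponent for critical percolation on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For critical site percolation on $\Z^d$, $d \geq 2$, van den Berg and van Engelenburg (2022) proved that the
two-arms probability at distance $n$ is at least $c\, n^{-(d^2+4d-2)}$. Their proof relies on an inequality of Cerf
and on a point-to-point connection bound that comes from Brouwer's fixed point theorem.

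We give a short, self-contained proof which needs neither of these, and which yields the stronger bound
$c\, n^{-2d}$. The two arms are produced by sliding an open path until it is about to touch a given cluster.
\end{abstract}
{\it Key words and phrases:} Critical percolation, two-arms event, critical exponent. \\
{\it AMS subject classifications.} Primary 60K35; secondary 82B43.

\section{Introduction and main results}

Let $d \geq 2$, and let $P_p$ be the measure under which the sites of the nearest-neighbour lattice $\Z^d$ are
independently open with probability $p$, and closed otherwise. Write $\theta(p)$ for the probability that the open
cluster of $0$ is infinite, $p_c \in (0,1)$ for the supremum of all $p$ with $\theta(p)=0$, and
{\it $\P$ for $P_{p_c}$}.

Distances and diameters are taken in the maximum norm. The sites at distance at most $n$ from $x$ form the box
$\Lambda(x;n)$, and those at distance exactly $n$ form its boundary $\partial\Lambda(x;n)$; we omit $x$ when $x=0$.
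An {\it open cluster of a box} is a connected component of the set of open sites in that box, and
$U \leftrightarrow V$ means that some open path joins $U$ to $V$. The event $\ta(z,n)$ occurs if $\Lambda(z;n)$ has two
different open clusters, each of which contains a neighbour of $z$ and a site of $\partial\Lambda(z;n)$.

\smallskip
The two-arms exponent describes the decay of $\P(\ta(0,n))$. It equals $5/4$ on the triangular lattice \cite{SW01};
for the value $4$ in high dimensions see \cite{KN11}. For general $d$, Cerf \cite{C15} extracted the lower bound $1/2$
from the uniqueness proofs in \cite{AKN87} and \cite{GGR88}, and then improved it. In the other direction,
van den Berg and van Engelenburg \cite[Theorem 1.1]{BE22} obtained the upper bound $d^2+4d-2$.

Their proof, the only one we know of for general $d$, has three parts. The first shows that, along a sequence of
scales, an annulus is crossed by two different clusters with probability bounded away from $0$. It distinguishes two
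cases, and uses the square-root trick, a block argument and a barrier of closed sites. The second is Cerf's inequality
\cite[Corollary 7.3]{C15}, which brings the two clusters together at one site, at the cost of a factor $n^{4d-2}$ and
a point-to-point connection probability. The third is the lower bound of order $n^{-d^2}$ for that probability, which
van den Berg and Don \cite{BD20} derived with the help of Brouwer's fixed point theorem.

The proof below uses none of these three results. It starts from {\it one} large cluster which avoids a box. The second
arm is an open path in that box, which we translate towards the cluster. No path has to be steered to a prescribed
site, so point-to-point probabilities do not appear. Nor do we need a correlation inequality, or any of the recent work
on $\theta(p_c)=0$ (for which see \cite{WY26} and its references).

\begin{thm}\label{Mainthm}
For every $d \geq 2$ there is a $c = c(d) > 0$ with
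\begin{equation}\label{eq-main}
\P(\ta(0,n)) \geq c\, n^{-2d} \quad \text{for all } n \geq 1.
\end{equation}
\end{thm}

Since $2d < d^2+4d-2$, this implies the theorem of \cite{BE22}. For $d=3$ the exponent drops from $19$ to $6$.

Given $n$, we call a connected set of sites {\it long} if its diameter is at least $2n$. The proof is built around the
event
$$B(n) = \{\text{some long open cluster of } \Lambda(7n) \text{ meets } \Lambda(4n) \text{ but not } \Lambda(3n)\}.$$
If $B(n)$ were very unlikely, a long cluster would spread from box to box and become infinite, even slightly below
$p_c$. This leads to the following proposition.

\begin{prop}\label{MainProp}
There is a $\delta = \delta(d) > 0$ such that $\P(B(n)) \geq \delta$ for all $n \geq 1$.
\end{prop}

We combine it with two lemmas. The first is the sliding argument. The second is a classical crossing bound going back to
Kesten \cite{K81}, which is used in \cite{BE22} as well.

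\begin{lem}\label{l-slide}
Let $c_1 = 8d^2\, 13^d$. For all $p \in [0,1]$ and $n \geq 1$,
\begin{equation}\label{eq-slide}
P_p(B(n))\; P_p(0 \leftrightarrow \partial\Lambda(2n)) \leq c_1\, n^{d+1}\, P_p(\ta(0,n)).
\end{equation}
\end{lem}

\begin{lem}\label{l-kesten}
There is an $a = a(d) > 0$ such that $\P(\Lambda(n) \leftrightarrow \partial\Lambda(3n)) \geq a$ for all $n \geq 1$.
\end{lem}

Lemma \ref{l-slide} is proved in Section \ref{s-slide}, and Lemma \ref{l-kesten} and Proposition \ref{MainProp} in
Section \ref{s-prop}.

\medskip\noindent
{\it Proof of Theorem \ref{Mainthm} from Proposition \ref{MainProp} and the two lemmas.} \\
A path from $\Lambda(n)$ to $\partial\Lambda(3n)$ visits a site of $\partial\Lambda(n)$, and ends at distance at least
$2n$ from that site. So Lemma \ref{l-kesten} and a union bound give
\begin{equation}\label{eq-onearm}
\P(0 \leftrightarrow \partial\Lambda(2n)) \geq \frac{a}{|\partial\Lambda(n)|} \geq \frac{a}{2d\,(3n)^{d-1}}.
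\end{equation}
Inserting this and $\P(B(n)) \geq \delta$ into \eqref{eq-slide} yields \eqref{eq-main}. \qed

\medskip\noindent
{\bf Remarks:} (i) Any improvement of \eqref{eq-onearm} improves the theorem. Here is a well-known one (see
\cite[Section 5]{K87} and \cite[Proposition 1.2]{GLZ26}). Put $m = 2n+1$. A self-avoiding open path from $\Lambda(m)$ to
$\partial\Lambda(3m)$ contains a site $u \in \partial\Lambda(2m)$. Deleting $u$ leaves two disjoint open paths, each
starting at a neighbour of $u$ and ending at distance at least $2n$ from its start. By Lemma \ref{l-kesten} and the BK
inequality \cite{BK85},
$$a \leq (2d)^2\, |\partial\Lambda(2m)|\; \P(0 \leftrightarrow \partial\Lambda(2n))^2 .$$
Using this instead of \eqref{eq-onearm} replaces the exponent $2d$ in \eqref{eq-main} by $(3d+1)/2$.

(ii) Several ingredients are borrowed. The combination of Kesten's bound, a block argument and continuity in $p$ is taken
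from \cite{BE22}. What changes is that our good blocks need not contain a crossing cluster, let alone a unique one.
Instead we follow one cluster from block to block, as is done in dynamic renormalization \cite{GM90}. Fixing a cluster
and using the independence of the sites away from it is standard, and also underlies Cerf's inequality. The sliding step
is a variant, for an obstacle of arbitrary shape, of the familiar way of estimating half-plane arm probabilities
from extreme points and translation invariance (see e.g.\ \cite[Appendix A]{LSW02}).

(iii) The result on two crossing clusters, \cite[Proposition 1.2]{BE22}, is of independent interest. Our argument bypasses
it and does not reprove it.

\section{Proof of Lemma \ref{l-slide}}\label{s-slide}

Let $\mathcal C$ be the family of all long connected sets $C \subset \Lambda(7n)$ which meet $\Lambda(4n)$ but not
$\Lambda(3n)$. For $C \in \mathcal C$, let $\overline C$ consist of the sites of $C$ and all their neighbours, and define
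\begin{align*}
F_C &= \{C \text{ is an open cluster of } \Lambda(7n)\},\\
E_C &= \{\text{some long open path in } \Lambda(6n) \setminus \overline C \\
&\qquad\quad \text{contains a neighbour of a site } z \in \overline C \cap \Lambda(6n)\}.
\end{align*}
Then $B(n)$ is the union of the events $F_C$. Since $F_C$ depends only on sites in $\overline C$, and $E_C$ only on sites
outside $\overline C$, these two events are independent.

\medskip\noindent
{\it Step 1: Sliding a path.} We claim that, for every $C \in \mathcal C$,
\begin{equation}\label{eq-step1}
P_p(0 \leftrightarrow \partial\Lambda(2n)) \leq 4dn\, P_p(E_C).
\end{equation}
Fix a lattice path $0 = v_0, v_1, \ldots, v_k$ in $\Lambda(4n)$ with $v_k \in C$ and $k \leq 4dn$. Suppose that
$0 \leftrightarrow \partial\Lambda(2n)$, and let $\gamma \subset \Lambda(2n)$ be an open path from $0$ to
$\partial\Lambda(2n)$. All translates $\gamma + v_i$ are long and lie in $\Lambda(6n)$. The first of them avoids
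$\overline C$, because $C$ avoids $\Lambda(3n)$. The last one meets $\overline C$, because it contains $v_k$.

Hence there is an $i < k$ such that $\gamma + v_i$ avoids $\overline C$, while $\gamma + v_{i+1}$ contains a site
$z \in \overline C \cap \Lambda(6n)$. The path $\gamma + v_i$ then contains a neighbour of $z$. Therefore, if we translate the
whole configuration by $v_i$, we obtain a configuration in $E_C$. For each fixed $i$ the latter has probability
$P_p(E_C)$, by translation invariance. A union bound over the $k$ values of $i$ gives \eqref{eq-step1}.

\medskip\noindent
{\it Step 2: Counting sites with two arms.} Suppose that $F_C \cap E_C$ occurs, and let the path $\pi$ and the site $z$ be as in
the definition of $E_C$. As $z$ has a neighbour outside $\overline C$, it is not in $C$, and so it has a neighbour in $C$.
Thus $C$ and $\pi$ each contain a neighbour of $z$. Both are long, so neither fits in $\Lambda(z;n-1)$, and each joins its
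neighbour of $z$ to $\partial\Lambda(z;n)$ inside $\Lambda(z;n)$. Moreover, $C$ is an open cluster of $\Lambda(7n)$ disjoint from
$\pi$, so no open path in $\Lambda(z;n) \subset \Lambda(7n)$ connects them. Hence $\ta(z,n)$ occurs.

In any configuration, a given site $z$ is adjacent to at most $2d$ open clusters of $\Lambda(7n)$. It follows that
$$\sum_{C \in \mathcal C} \mathbf 1_{F_C \cap E_C} \leq 2d \sum_{z \in \Lambda(6n)} \mathbf 1_{\ta(z,n)}.$$
Taking expectations, and using \eqref{eq-step1} and independence, we find
\begin{align*}
P_p(B(n))\; P_p(0 \leftrightarrow \partial\Lambda(2n))
&\leq 4dn \sum_{C \in \mathcal C} P_p(F_C)\, P_p(E_C) \\
&\leq 8d^2 n\, |\Lambda(6n)|\, P_p(\ta(0,n)).
\end{align*}
Since $|\Lambda(6n)| \leq (13n)^d$, this is \eqref{eq-slide}. \qed

\section{Proof of Proposition \ref{MainProp}}\label{s-prop}

Lemma \ref{l-kesten} and Proposition \ref{MainProp} both rest on a standard fact about dependent percolation. It also
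follows from \cite{LSS97}, but the usual Peierls count is enough. Call a random set $X \subset \Z^d$
{\it $\ep$-sparse} if each event $\{x \in X\}$ has probability less than $\ep$, and these events are mutually independent
along any set of points whose pairwise distances exceed $14$.

\begin{lem}\label{l-peierls}
For every $\eta > 0$ there is an $\ep = \ep(\eta,d) > 0$ such that, for every $\ep$-sparse $X$:

\smallskip
{\rm (a)} almost surely $X$ has no infinite connected subset;

{\rm (b)} with probability at least $1-\eta$, some infinite self-avoiding path starting at $0$ is disjoint from $X$.
\end{lem}

\noindent
{\it Proof.} Among any $k$ distinct points one can select at least $k/29^d$ whose pairwise distances exceed $14$. So the
probability that all $k$ points lie in $X$ is at most $s^k$, where $s = \ep^{1/29^d}$. At most $(2d)^k$ self-avoiding paths
with $k$ points start at a given point, so (a) holds as soon as $2ds < 1$.

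If the path in (b) does not exist, then either $0 \in X$, or $0$ is surrounded in the plane $\Z^2 \times \{0\}^{d-2}$ by a
circuit of points of $X$ (diagonal steps allowed). At most $k\, 8^k$ circuits with $k$ points surround $0$. So this has
probability at most $s + \sum_{k \geq 1} k\,(8s)^k$, which is less than $\eta$ for small $\ep$. \qed

\medskip\noindent
{\it Proof of Lemma \ref{l-kesten}.} Take $a = \ep(1/2,d)$, and suppose that
$\P(\Lambda(n) \leftrightarrow \partial\Lambda(3n)) < a$ for some $n$. This event depends only on the sites in $\Lambda(3n)$, so
by continuity the same inequality holds for some $p > p_c$. Under $P_p$ the set
$$X = \{x \in \Z^d \,:\, \Lambda(nx;n) \leftrightarrow \partial\Lambda(nx;3n)\}$$
is then $a$-sparse. The map $u \mapsto \lfloor u/n \rfloor$ (taken coordinatewise) sends any infinite open cluster to an infinite
connected subset of $X$. So Lemma \ref{l-peierls}(a) gives $\theta(p) = 0$, which contradicts $p > p_c$. \qed

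\subsection{Completion of the proof of Proposition \ref{MainProp}}

Take $\delta = \ep(a/2,d)$, and suppose that $\P(B(n)) < \delta$ for some $n$. By Lemma \ref{l-kesten} and continuity, there is
a $p < p_c$ with
\begin{equation}\label{eq-below}
P_p(B(n)) < \delta \quad \text{and} \quad P_p(\Lambda(n) \leftrightarrow \partial\Lambda(3n)) > a/2.
\end{equation}

\begin{defn}
A point $x \in \Z^d$ is {\em good} if every long open cluster of $\Lambda(nx;7n)$ which meets $\Lambda(nx;4n)$ also meets
$\Lambda(nx;3n)$.
\end{defn}

\begin{obs}\label{obs-spread}
Let $x$ and $y$ be neighbours, with $y$ good. If a long open cluster $K$ of $\Z^d$ meets $\Lambda(nx;3n)$, then it meets
$\Lambda(ny;3n)$.
\end{obs}

Indeed, $K$ contains a site $u \in \Lambda(nx;3n) \subset \Lambda(ny;4n)$. Let $C \subset K$ be the open cluster of
$\Lambda(ny;7n)$ containing $u$. Either $C$ reaches $\partial\Lambda(ny;7n)$, or $C = K$. In both cases $C$ is long, and so it
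meets $\Lambda(ny;3n)$ because $y$ is good.

\smallskip
The event that $x$ is not good is the translate of $B(n)$ by $nx$, and depends only on the sites in $\Lambda(nx;7n)$. So under
$P_p$ the points which are not good form a $\delta$-sparse set. By Lemma \ref{l-peierls}(b), with probability at least $1 - a/2$
there is an infinite self-avoiding path $0 = x_0, x_1, x_2, \ldots$ of good points. By \eqref{eq-below}, with positive probability
such a path exists and also $\Lambda(n) \leftrightarrow \partial\Lambda(3n)$.

In that case, let $K$ be an open cluster of $\Z^d$ joining $\Lambda(n)$ to $\partial\Lambda(3n)$. It is long and meets
$\Lambda(nx_0;3n)$. By Observation \ref{obs-spread} and induction it meets $\Lambda(nx_i;3n)$ for every $i$, so it is infinite.
Thus $\theta(p) > 0$, which contradicts $p < p_c$. \qed

\end{document}
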